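# Barbed equivalence without image-finiteness via first-order transition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak barbed equivalence is the standard contextual justification for labelled bisimilarity. In CCS and in the synchronous π-calculus, the two relations are known to agree only on image-finite processes, or when contexts may be infinite terms. Fournet and Gonthier removed these restrictions for asynchronous name-passing calculi.

We remove them for synchronous calculi. We first show that one small observer, with two barbs, captures weak bisimilarity on every first-order labelled transition system (LTS) over a given finite alphabet. We then carry this result to richer languages through fully abstract first-order LTSs that can be programmed in the languages themselves. Barbed equivalence thus coincides with weak bisimilarity in CCS, and with weak early bisimilarity on all π-calculus processes. It also coincides with its reduction-closed variant in these calculi, in the π-calculus without matching, and in the higher-order π-calculus, even with passivation and name creation. In each case a single finite tester suffices.

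## 1. Introduction

Barbed bisimulation [MS92] derives a behavioural equivalence from a reduction relation and a few observables, called barbs. Two processes are *barbed equivalent* if, for every tester placed next to them, the resulting systems match each other's reductions and barbs. A labelled bisimilarity is then justified by a *characterisation theorem*, which says that it equals barbed equivalence.

For weak equivalences, the classical characterisation theorems assume that the processes are *image-finite*, that is, have finitely many weak derivatives for each action [San92, SW01a]. Non-bisimilar processes then differ at a finite depth, and a tester is built by induction on that depth. The assumption fails for very simple processes. For instance, $\nu c\,(\bar c\mid\, !c.(\bar a\mid\bar c)\mid c)$ can silently commit to any finite number of outputs on $a$.

Three ways around this difficulty are known. One may allow infinite testers [San92, SW01b], which changes the language. One may allow a new tester to be added after every reduction, following Honda and Yoshida [HY95]. This gives *reduction-closed* barbed equivalence, and changes the definition. Finally, Fournet and Gonthier [FG05] proved that neither change is needed in the asynchronous π-calculus: there the two definitions agree, and with matching they agree with asynchronous bisimilarity. To our knowledge, the question has remained open for CCS, for the synchronous π-calculus and for higher-order calculi. Image-finiteness still appears in recent characterisation theorems (e.g., [HPS21]).

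We answer the question using a method of Madiot, Pous and Sangiorgi [MPS21]. To obtain up-to techniques for languages with binders or higher-order values, they translate each language, fully abstractly, into a first-order LTS. The general theory is then needed only for first-order LTSs, and the main task left for each language is an up-to-context argument. We divide the work in the same way, with one more requirement: a finite process of the language, the *driver*, must be able to execute the first-order LTS.

We obtain the following results, for finite syntax and without image-finiteness.

- In CCS, barbed equivalence is weak bisimilarity (Corollary 2.5).
- In the π-calculus, barbed equivalence is weak early bisimilarity, and barbed congruence is weak early congruence (Theorem 3.3 and Corollary 3.4).
- Barbed equivalence equals its reduction-closed variant in the π-calculus without matching (Theorem 3.6). The same holds in the process-passing higher-order π-calculus, and in its extension with passivation and name creation (Theorem 4.6 and Remark 4.7).

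Each time one tester is enough. It depends only on the free names of the processes, contains no sum, and is observed through two barbs.

The closest earlier work is [FG05], to which we owe the ideas of a universal tester and of displaying integers through two barbs. Here the display is separated from the language, so that its correctness is a statement about arbitrary LTSs. Our LTS for the calculus without matching refers to names through aliases, as Boreale and Sangiorgi do [BS98]. For passivation with name creation, reduction-closed equivalence has been characterised by Piérard and Sumii [PS12] and, with a first-order LTS, by Koutavas and Hennessy [KH13]. Our representation of the tester's code builds on the symbolic agents of [KH13] and on Sangiorgi's triggers [San92]. The new difficulty is that one finite process has to produce this representation for all testers, without being able to send names.

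Section 2 contains the first-order theory. Sections 3 and 4 deal with the π-calculus and with higher-order calculi. Section 5 gives a calculus in which the two barbed equivalences differ, so that some language-specific argument is necessary.

### Notations

We write $\Longrightarrow$ for zero or more silent steps. For a word $w$ of visible labels, $\overset{w}{\Longrightarrow}$ performs $w$ with silent steps inserted anywhere. The word $\hat\mu$ is empty if $\mu=\tau$, and is $\mu$ otherwise. We omit trailing $0$s and write $P^n$ for $n$ parallel copies of $P$. A list $\Gamma$ has entries $\Gamma_1,\dots,\Gamma_{|\Gamma|}$, and $\Gamma b$ is $\Gamma$ with $b$ appended.

## 2. First-order bisimulation and barbed equivalence

In a *first-order* LTS, labels are atomic and are compared only for equality. A *weak bisimulation* is a symmetric relation $\mathcal R$ such that $x\,\mathcal R\,y$ and $x\xrightarrow{\mu}x'$ imply $y\overset{\hat\mu}{\Longrightarrow}y'$ for some $y'$ with $x'\,\mathcal R\,y'$. The largest one is $\approx$. Strong bisimilarity is written $\sim$.

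### 2.1. Barbed equivalences

Each calculus below has a reduction relation $\longrightarrow$, barbs $P{\downarrow_\beta}$, and a class of *testers*. Unless stated otherwise, every process is a tester. Reductions are preserved by parallel composition with a tester. We write $P{\Downarrow_\beta}$ if $P\Longrightarrow P'{\downarrow_\beta}$ for some $P'$.

**Definition 2.1.** A symmetric relation $\mathcal R$ is a *barbed bisimulation* if, whenever $P\,\mathcal R\,Q$:

1. $P{\downarrow_\beta}$ implies $Q{\Downarrow_\beta}$;
2. $P\longrightarrow P'$ implies $Q\Longrightarrow Q'$ for some $Q'$ with $P'\,\mathcal R\,Q'$.

The largest one is $\dot\approx$. *Barbed equivalence*, $P\simeq Q$, holds if $P\mid T\mathrel{\dot\approx}Q\mid T$ for all testers $T$. *Reduction-closed barbed equivalence*, $\simeq_{\rm rc}$, is the largest barbed bisimulation closed under parallel composition with testers.

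Clearly ${\simeq_{\rm rc}}\subseteq{\simeq}$. We write $\dot\approx_{uv}$ for the coarser variant of $\dot\approx$ that observes only the two output barbs $\bar u$ and $\bar v$.

Closure under testers need only be checked up to reductions.

**Lemma 2.2.** Let $\mathcal R$ be a barbed bisimulation. Suppose that whenever $P\,\mathcal R\,Q$ and $T$ is a tester, there is $Q'$ with $Q\mid T\Longrightarrow Q'$ and $(P\mid T)\,\mathcal R\,Q'$. Then $\mathcal R\subseteq{\simeq_{\rm rc}}$.

*Proof.* Write $P\lhd Q$ if $Q\Longrightarrow Q'$ and $P\,\mathcal R\,Q'$ for some $Q'$. By hypothesis, $\lhd$ is closed under testers. If $P\lhd Q$, then $Q$ weakly matches every barb of $P$, and matches every reduction of $P$ with a pair in $\mathcal R$. Hence ${\lhd}\cap{\lhd}^{-1}$, which contains $\mathcal R$, is a barbed bisimulation closed under testers. ∎

### 2.2. A counting observer

A tester that repeatedly offers actions has a weakness: one of its cycles may be answered by several. We prevent this with a counter whose value is determined by the $\dot\approx_{uv}$-class of the system.

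Let $A=\{\alpha_0,\dots,\alpha_{m-1}\}$ be a set of $m\ge1$ visible CCS actions. Take fresh names $\mathit{rdy},\mathit{wait},t,f,p_0,p_1,p_2,u,v$, and let $i,j$ range over $\{0,1,2\}$. The observer is

$$
\begin{aligned}
O_A\triangleq{}&\overline{\mathit{rdy}}\ \Big|\ \prod_{k<m}\,!\mathit{rdy}.\Big(\bar t^{\,m+k}\mid\overline{\mathit{wait}}\mid\overline{\alpha_k}.\mathit{wait}.(\bar t^{\,m}\mid\overline{\mathit{rdy}})\Big)\\
&\Big|\ \mathit{rdy}.\bar f\ \Big|\ \mathit{wait}.\bar f\ \Big|\ \prod_i f.K_i\ \Big|\ \prod_{i\ne j}\,!p_i.K_j ,
\end{aligned}
$$

where

$$K_0\triangleq t.\overline{p_0},\qquad K_1\triangleq\bar u\mid t.u.\overline{p_1},\qquad K_2\triangleq\bar v\mid t.v.\overline{p_2}.$$

Fix any LTS with labels in $A\cup\{\tau\}$. A *configuration* $x\,\|\,o$ pairs a state $x$ with a process $o$ reachable from $O_A$ by $\tau$ and the actions $\overline{\alpha_k}$. We take $o$ up to structural congruence. A configuration reduces when either component makes a $\tau$-step, or when $x$ performs some $\alpha_k$ and $o$ performs $\overline{\alpha_k}$. Its barbs are the barbs $\bar u,\bar v$ of $o$.

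Call the unguarded copies of $\bar t$ *tokens*. Every configuration is of exactly one of four kinds.

- It is *ready* if $\overline{\mathit{rdy}}$ is unguarded. The observer is then $O_A\mid\bar t^{\,n}$ for some $n$.
- It is *waiting* if $\overline{\mathit{wait}}$ is unguarded.
- It is *frozen* if $\bar f$ is unguarded.
- It is *on rung* $(n,i)$ if $\bar f$ has been consumed, the last of $K_0,K_1,K_2$ to have started is $K_i$, and there were $n$ tokens when it started.

Ready and waiting phases alternate, and each change of phase adds tokens. Both can become frozen at any time, with the same number of tokens, and no token is added afterwards. A frozen configuration with $n$ tokens can move to each of the three rungs $(n,i)$. From anywhere on rung $(n+1,i)$, the possible next rungs are exactly the two $(n,j)$ with $j\ne i$. Rung $(0,i)$ is never left, and has the constant set of barbs $B_i$, where $B_0=\emptyset$, $B_1=\{\bar u\}$ and $B_2=\{\bar v\}$. (Ladders of this shape are a familiar device in Kripke models of intuitionistic logic.)

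**Lemma 2.3.** If $z\mathrel{\dot\approx_{uv}}z'$ and $z$ is ready with $n$ tokens, then $z'$ is ready or waiting, and has $n$ tokens.

*Proof.* Call a set of configurations *invariant* if it is closed under $\dot\approx_{uv}$. The set of configurations with a given weak barb is invariant. Invariance is preserved by Boolean operations and by
$$\Diamond Z\triangleq\{z: z\Longrightarrow z'\text{ for some }z'\in Z\}.$$

Let $L_{n,i}$ be the set of configurations on rung $(n,i)$, and let $\rho_n(z)=\{i: z\in\Diamond L_{n,i}\}$. For $z\in L_{l,j}$,

$$
\rho_n(z)=\begin{cases}\emptyset&\text{if }l<n,\\ \{j\}&\text{if }l=n,\\ \{0,1,2\}\setminus\{j\}&\text{if }l=n+1,\\ \{0,1,2\}&\text{if }l\ge n+2.\end{cases}\tag{1}
$$

If $z$ is not on a rung, then $\rho_n(z)$ is empty or full. Indeed, a path to a rung of height $n$ passes through a frozen configuration with at least $n$ tokens, and that configuration reaches all three rungs of height $n$.

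We show by induction on $n$ that $L_{n,i}$ is invariant. A configuration that is not on a rung of height $0$ has $|\rho_0|\ge2$. Hence $L_{0,i}$ consists exactly of the configurations all of whose reducts have $B_i$ as their set of weak barbs, and this set is invariant. For the inductive step, (1) and the preceding paragraph give
$$L_{n+1,i}=\{z:\rho_n(z)=\{0,1,2\}\setminus\{i\}\}.$$

It follows that
$$F_n\triangleq\{z:\rho_n(z)=\{0,1,2\}\text{ and }\rho_{n+1}(z)=\emptyset\}$$
is invariant. It contains the frozen configurations with $n$ tokens. By (1), it contains no configuration on a rung. It contains no other configuration with more than $n$ tokens, since such a configuration reaches height $n+1$.

Tokens are consumed only on rungs. Therefore $z$ is off the rungs and has $n$ tokens if and only if $n$ is the least $l$ with $z\in\Diamond F_l$. This property is invariant, so it passes from $z$ to $z'$. Finally, $z\notin F_n$, because a ready configuration can add tokens. Hence $z'\notin F_n$, and $z'$ is not frozen. ∎

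**Theorem 2.4.** If $x\,\|\,O_A\mathrel{\dot\approx_{uv}}y\,\|\,O_A$, then $x\approx y$.

*Proof.* Put $o_n=O_A\mid\bar t^{\,n}$. We show that
$$\{(x,y): x\,\|\,o_n\mathrel{\dot\approx_{uv}}y\,\|\,o_n\text{ for some }n\}$$
is a weak bisimulation.

Suppose $x\xrightarrow{\tau}x'$. By Lemma 2.3, the answer to the reduction to $x'\,\|\,o_n$ neither freezes nor adds tokens. So the observer does not move, and the answer is $y'\,\|\,o_n$ with $y\Longrightarrow y'$.

Suppose $x\xrightarrow{\alpha_k}x'$. Then $x\,\|\,o_n\Longrightarrow x'\,\|\,o_{n+2m+k}$. By Lemma 2.3, the answer does not freeze and adds exactly $2m+k$ tokens. Each change of phase adds at least $m$ and fewer than $2m$ tokens, while $2m\le 2m+k<3m$. So there are exactly two changes. The second adds $m$ tokens, so the first adds $m+k$. The answer therefore contains exactly one synchronisation, on $\alpha_k$, and ends in $y'\,\|\,o_{n+2m+k}$ with $y\overset{\alpha_k}{\Longrightarrow}y'$. ∎

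The LTS of CCS is already first-order. A process has *finite sort* if it and its derivatives use finitely many actions. This holds for every finite term with finitely many recursive definitions and no relabelling.

**Corollary 2.5.** On CCS processes of finite sort, $\approx$, $\simeq_{\rm rc}$ and $\simeq$ coincide.

*Proof.* Weak bisimilarity is a barbed bisimulation and is preserved by parallel composition [Mil89], so ${\approx}\subseteq{\simeq_{\rm rc}}\subseteq{\simeq}$. Conversely, apply Theorem 2.4 with a set $A$ containing the actions of both processes. The replications $!\alpha.R$ in $O_A$ can be written as recursive definitions $K=\alpha.(R\mid K)$. ∎

### 2.3. Realising an LTS in a calculus

The calculi of the next sections contain CCS prefixes as *signals*. The prefix $a$ is an input that ignores its argument. The prefix $\bar a$ sends $a$ itself in the π-calculus, and sends $0$ in higher-order calculi.

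Given a finite set $A$ of names, we read a process $H$ as a state of an LTS over $A$. Its $\tau$-steps are its reductions, and its $a$-steps are the receptions of the signal $\bar a$. All other transitions are ignored. If the auxiliary names of $O_A$ are fresh for $H$, then $H$ never learns them. In that case $H\mid O_A$ has the same reductions and the same barbs $\bar u,\bar v$ as $H\,\|\,O_A$, and so do their reducts.

**Definition 2.6.** A *realisation* of a first-order LTS consists of a finite nonempty set $A$ of names, a word $\ulcorner\mu\urcorner\in A^*$ for each label, with $\ulcorner\tau\urcorner$ empty, and a relation $\rhd$ between processes and states. Whenever $H\rhd x$, we require:

1. if $x\xrightarrow{\mu}x'$, then $H\overset{\ulcorner\mu\urcorner}{\Longrightarrow}H'$ for some $H'\rhd x'$;
2. if $H\overset{\ulcorner\mu\urcorner}{\Longrightarrow}H'$, then $x\overset{\hat\mu}{\Longrightarrow}x'$ for some $x'$ with $H'\rhd x'$.

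The LTS may have infinitely many labels. Nothing is required on words that are not codes.

**Theorem 2.7.** Let $H\rhd x$ and $J\rhd y$, and choose the auxiliary names of $O_A$ fresh. If $H\mid O_A\mathrel{\dot\approx_{uv}}J\mid O_A$, then $x\approx y$.

*Proof.* By Theorem 2.4, $H\approx J$ in the LTS over $A$. It suffices to show that the pairs of states realised by such bisimilar processes form a weak bisimulation. By clause 1, a step $x\xrightarrow{\mu}x'$ gives $H\overset{\ulcorner\mu\urcorner}{\Longrightarrow}H'\rhd x'$. Then $J\overset{\ulcorner\mu\urcorner}{\Longrightarrow}J'$ with $H'\approx J'$. Clause 2 gives $y\overset{\hat\mu}{\Longrightarrow}y'$ with $J'\rhd y'$. ∎

## 3. The π-calculus

We use the calculus of [SW01a]:

$$
P::=\textstyle\sum_{i=1}^n\pi_i.P_i\ \ \big|\ \ P\mid P\ \ \big|\ \ \nu a\,P\ \ \big|\ \ !P
\qquad\quad
\pi::=\bar ab\ \ \big|\ \ a(b)\ \ \big|\ \ \tau\ \ \big|\ \ [a{=}b]\pi .
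$$

It has the usual structural congruence $\equiv$ and early transitions, labelled $\tau$, $ab$, $\bar ab$ or $\bar a(b)$. The barbs $a$ and $\bar a$ record the ability to input and output on $a$. Weak early bisimilarity, $\approx^{\rm e}$, is defined like $\approx$, with the object of a bound output chosen fresh for both processes.

The states of the first-order LTS $\pi^{\rm r}$ are pairs $(\Gamma,P)$. Here $\Gamma$ is a list of names, possibly with repetitions, that contains the free names of $P$. Labels mention only positions in this list.

| Label | Target from $(\Gamma,P)$ | Condition |
|---|---|---|
| $\tau$ | $(\Gamma,P')$ | $P\xrightarrow{\tau}P'$ |
| $\mathit{new}$ | $(\Gamma b,P)$ | $b\notin\Gamma$ |
| $\mathit{in}(i,j)$ | $(\Gamma,P')$ | $P\xrightarrow{\Gamma_i\Gamma_j}P'$ |
| $\mathit{out}(i)$ | $(\Gamma b,P')$ | $P\xrightarrow{\overline{\Gamma_i}b}P'$, or $P\xrightarrow{\overline{\Gamma_i}(b)}P'$ with $b\notin\Gamma$ |
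| $\mathit{eq}(i,j)$ | $(\Gamma,P)$ | $\Gamma_i=\Gamma_j$ |

Since labels contain no names,

$$x\sim x\sigma\quad\text{for every permutation }\sigma\text{ of names.}\tag{2}$$

We now realise $\pi^{\rm r}$. Let $A=\{\mathit{new},\mathit{in},\mathit{out},\mathit{eq},\mathit{tick},\mathit{stop},\mathit{done}\}$, and code labels by

$$\ulcorner \mathit{op}(i_1,\dots,i_k)\urcorner\triangleq \mathit{op}\ \mathit{tick}^{i_1}\mathit{stop}\cdots \mathit{tick}^{i_k}\mathit{stop}\ \mathit{done}.\tag{3}$$

The *control names* are those of $A$ together with $s,q,e,d$. For $c=|\Gamma|$ and distinct names $l_0,\dots,l_c$, the driver $D(\Gamma)$ is defined by

$$
\begin{aligned}
\mathsf{sel}(a).K&\triangleq\bar q.d(a).K\\
\mathsf{Reg}(l',l,a)&\triangleq\ !l'.\mathit{tick}.\bar l\ \mid\ !q.\overline{l'}.e.\bar da\\
\mathsf{Push}(b,l)&\triangleq\nu l'\,\mathit{done}.(\mathsf{Reg}(l',l,b)\mid\bar sl')\\
D(\Gamma)&\triangleq\bar sl_c\ \mid\ !l_0.\mathit{stop}.\bar e\ \mid\ \textstyle\prod_{i=1}^c\mathsf{Reg}(l_i,l_{i-1},\Gamma_i)\\
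&\quad\mid\ !\mathit{new}.s(l).\nu b\,\mathsf{Push}(b,l)\\
&\quad\mid\ !\mathit{in}.\mathsf{sel}(a).\mathsf{sel}(b).\bar ab.\mathit{done}\\
&\quad\mid\ !\mathit{out}.s(l).\mathsf{sel}(a).a(b).\mathsf{Push}(b,l)\\
&\quad\mid\ !\mathit{eq}.\mathsf{sel}(a).\mathsf{sel}(b).[a{=}b]\mathit{done}.
\end{aligned}
$$

We always take the control names, the $l_i$ and the names of $\Gamma$ to form three disjoint sets. Let $H\rhd x$ hold if $x\sigma=(\Gamma,P)$ for some permutation $\sigma$, and $H\equiv\nu\tilde n\,(P\mid D(\Gamma))$ with no control name in $\tilde n$.

**Lemma 3.1.** This is a realisation of $\pi^{\rm r}$.

*Proof.* Until it receives a command, $D(\Gamma)$ has no reduction and cannot interact with $P$. This gives both clauses for $\tau$.

Along a word (3), the first letter starts one command thread, and no other command is started. Each $\mathsf{sel}$ of this thread wakes an arbitrary register. If it wakes the $i$-th, control passes through $l_i,\dots,l_0$, consuming exactly $\mathit{tick}^i\mathit{stop}$, and then $\Gamma_i$ is delivered on $d$. A run along (3) can therefore select $\Gamma_{i_1},\dots,\Gamma_{i_k}$, and cannot select anything else.

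To reach $\mathit{done}$, the thread must then carry out the corresponding line of the table: create a name, send to $P$, receive from $P$, or pass the match. After $\mathit{done}$, the driver is again of the form $D(\Gamma')$, where $\Gamma'$ is the target list. All remaining steps in the run are $\tau$-steps of $P$. This proves clause 2.

For clause 1, perform the same run without extra steps of $P$. If the new name of the target state clashes with a name of the driver, adjust $\sigma$. ∎

**Lemma 3.2.** If $(\Gamma,P)\approx(\Gamma,Q)$, then $P\approx^{\rm e}Q$.

*Proof.* Silent steps do not change the list. Hence, if $(\Gamma b,P')\approx(\Gamma b',Q')$, the $\mathit{eq}$ labels show that either $b=b'\in\Gamma$, or neither name is in $\Gamma$. In the second case, (2) lets us rename $b'$ to $b$.

We check that the pairs $(P,Q)$ with $(\Gamma,P)\approx(\Gamma,Q)$ for some $\Gamma$ form a weak early bisimulation. Silent steps are immediate.

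- For an input $ab$ with $b\in\Gamma$, play the corresponding $\mathit{in}(i,j)$. If $b\notin\Gamma$, first play $\mathit{new}$. This gives $Q\Longrightarrow Q_1$ with $(\Gamma b,P)\approx(\Gamma b,Q_1)$, and we continue as before.
- For a free output $\bar ab$, play $\mathit{out}(i)$. Since $b\in\Gamma$, the answer appends the same name, so it is the same free output.
- For a bound output $\bar a(b)$ with $b$ fresh for $P$ and $Q$, we may assume $b\notin\Gamma$ by (2). The answer to $\mathit{out}(i)$ appends a name outside $\Gamma$. It is thus a bound output, and its object can be renamed to $b$. ∎

**Theorem 3.3.** Let $\Gamma$ contain the free names of $P$ and $Q$, and let $U_\Gamma=D(\Gamma)\mid O_A$. The following are equivalent:

1. $P\approx^{\rm e}Q$;
2. $P\simeq_{\rm rc}Q$;
3. $P\simeq Q$;
4. $P\mid U_\Gamma\mathrel{\dot\approx_{uv}}Q\mid U_\Gamma$;
5. $(\Gamma,P)\approx(\Gamma,Q)$ in $\pi^{\rm r}$.

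*Proof.* The relation $\approx^{\rm e}$ is a barbed bisimulation preserved by parallel composition [SW01a, §2.4], so 1 implies 2. The implications from 2 to 3 and from 3 to 4 hold by definition. Lemma 3.1 and Theorem 2.7 lead from 4 to 5, and Lemma 3.2 from 5 to 1. ∎

Processes are *barbed congruent* if $C[P]\mathrel{\dot\approx}C[Q]$ for all contexts $C$. By the Context Lemma [SW01a, §2.4], this holds exactly when $P\sigma\simeq Q\sigma$ for all substitutions $\sigma$. We thus obtain:

**Corollary 3.4.** Any two π-calculus processes $P$ and $Q$ are barbed congruent if and only if $P\sigma\approx^{\rm e}Q\sigma$ for all substitutions $\sigma$.

Since $U_\Gamma$ uses no choice, Theorem 3.3 also holds in the choice-free fragment.

### 3.1. Without matching

A tester without matching can still send on one name while listening on another. Success may mean that the names are equal, or that the tested process took part in both communications. Accordingly, we obtain the LTS $\pi^{\rm r}_-$ by replacing $\mathit{eq}$ with labels $\mathit{com}(i,j,k)$. For $x=(\Gamma,P)$, we have $x\xrightarrow{\mathit{com}(i,j,k)}x'$ in three cases:

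- $\Gamma_i=\Gamma_k$ and $x'=(\Gamma\Gamma_j,P)$;
- $x\xrightarrow{\mathit{in}(i,j)}\Longrightarrow\xrightarrow{\mathit{out}(k)}x'$;
- $x\xrightarrow{\mathit{out}(k)}\Longrightarrow\xrightarrow{\mathit{in}(i,j)}x'$.

We replace $\mathit{eq}$ by $\mathit{com}$ in $A$, and replace the last line of the driver by

$$!\mathit{com}.s(l).\mathsf{sel}(a).\mathsf{sel}(b).\mathsf{sel}(a').\big(\bar ab.\bar e\mid a'(b').e.\mathsf{Push}(b',l)\big).$$

This thread reaches $\mathit{done}$ exactly when both $\bar ab$ and $a'(b')$ have been consumed, either by each other or by $P$. These are the three cases above, so Lemma 3.1 still holds. So does (2). Lemma 3.2 is replaced by an up-to-context argument.

**Lemma 3.5.** In the calculus without matching, $(\Gamma,P)\approx(\Gamma,Q)$ in $\pi^{\rm r}_-$ implies $P\simeq_{\rm rc}Q$.

*Proof.* Let $x=(\Gamma,P)$, let $I$ be a set of positions of $\Gamma$, and let $R$ be a process whose free names are among placeholders $z_1,\dots,z_{|\Gamma|}$. Put
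$$R_I[x]\triangleq\nu\tilde n\,(P\mid R\{\Gamma/\tilde z\}),$$
where $\tilde n$ lists the names of $\Gamma$ outside $\{\Gamma_i:i\in I\}$. Let $\mathcal R$ relate $R_I[x]$ and $R_I[y]$, up to $\equiv$, whenever $x\approx y$ and the two lists have the same length and agree on $I$. Taking $R=0$ and all positions in $I$ shows that $\mathcal R$ contains $(P,Q)$. We verify the hypotheses of Lemma 2.2.

*Reductions.* A reduction of $R_I[x]$ inside $P$ is a $\tau$-step of $x$, which $y$ matches. Any other reduction consumes one or two prefixes of $R$. Write $R\equiv\nu\tilde c\,R'$ so that these prefixes head summands of distinct parallel components of $R'$. Play $\mathit{new}$ once for each name in $\tilde c$, turning it into a placeholder outside $I$. The left process is unchanged up to $\equiv$, and the right one only performs reductions. So we may assume $R=R'$.

A $\tau$-prefix of $R$ can be fired on both sides. Otherwise we play:

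- $\mathit{in}(i,j)$, if the prefix $\overline{z_i}z_j$ communicates with $P$;
- $\mathit{out}(k)$, if the prefix $z_k(z)$ communicates with $P$;
- $\mathit{com}(i,j,k)$, if these two prefixes communicate with each other.

By the definition of the labels, the answer of $y$ yields reductions of $R_I[y]$ that consume the same prefixes of $R$. Both sides are left with the same residual of $R$, in which a received name is the next placeholder. Hence they are related.

*Barbs.* If $R_I[x]{\downarrow_{\bar a}}$, then $a=\Gamma_k$ for some $k\in I$. Add the component $z_k(z).0$ to $R$. It can be consumed on the left, and so, by the previous case, on the right. The right-hand reductions that precede its consumption show that $R_I[y]{\Downarrow_{\bar a}}$. For input barbs, add $\overline{z_k}z_k$ instead.

*Testers.* Given $T$, use (2) to rename the hidden names on both sides away from $T$. For each free name $b$ of $T$ missing from the lists, play $\mathit{new}$ with $b$, rename the name in the answer to $b$, and add the new position to $I$. Now $T$ is the instance, on both sides, of one process over the placeholders. Add this process to $R$. The left side is then $R_I[x]\mid T$, and the right side is a reduct of $R_I[y]\mid T$. ∎

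Closing the cycle of implications as before gives:

**Theorem 3.6.** In the π-calculus without matching, statements 2–5 of Theorem 3.3 are equivalent, with $\pi^{\rm r}_-$ and its driver in place of $\pi^{\rm r}$.

## 4. The higher-order π-calculus with passivation

We now consider process passing, with passivation and name creation in the style of [PS12]:

$$P::=0\ \ \big|\ \ X\ \ \big|\ \ P\mid P\ \ \big|\ \ !P\ \ \big|\ \ a(X).P\ \ \big|\ \ \bar a\langle P\rangle.P\ \ \big|\ \ \nu a.P\ \ \big|\ \ a[P].$$

There are infinitely many *public* and infinitely many *private* names. The private ones are created at run time. A *tester* is a process with no free process variable and no free private name.

A position is *active* if only parallel compositions and localities $a[\cdot]$ lie above it. Let $E$ range over contexts whose holes are active. Reduction on closed processes is given by

$$
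\begin{aligned}
E[\bar a\langle V\rangle.P,\ a(X).Q]&\longrightarrow E[P,\ Q\{V/X\}]\\
E[a[V],\ a(X).Q]&\longrightarrow E[0,\ Q\{V/X\}]\\
E[\nu a.P]&\longrightarrow E[P\{n/a\}]&&(n\text{ private and fresh})\\
E[!P]&\longrightarrow P'&&\text{if }E[P\mid\, !P]\longrightarrow P'.
\end{aligned}
$$

The second rule is passivation: a running process is captured, and may then be copied or discarded.

A process *emits $V$ on $a$* if, after unfolding active replications, it has the form $E[\bar a\langle V\rangle.P]$ or $E[a[V]]$. The *residual* is $E[P]$ or $E[0]$, respectively. For public $a$, such a process has the barb $\bar a$. An active input gives the barb $a$ in the same way.

Structural congruence $\equiv$ is generated by α-conversion, the commutative monoid laws and $!P\equiv P\mid\,!P$. As usual, congruent processes have the same barbs, and the same reductions and emissions up to $\equiv$.

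### 4.1. The first-order LTS

Reserve two public names $g,h$. The states of $\mathrm{HO}^{\rm r}$ are pairs $(\Gamma,P)$ of a list of closed processes, called *registers*, and a closed process.

| Label | Target from $(\Gamma,P)$ | Condition |
|---|---|---|
| $\tau$ | $(\Gamma,P')$ | $P\longrightarrow P'$, and any created name is fresh for $\Gamma$ |
| $\mathit{app}(i,j)$ | $(\Gamma,\ P\mid\Gamma_i\mid\bar g\langle\Gamma_j\rangle)$ | none |
| $\mathit{get}$ | $(\Gamma V,P')$ | $P$ emits $V$ on $h$, with residual $P'$ |

We take states up to $\equiv$. Property (2) holds for all permutations that fix $g$ and $h$. This includes permutations exchanging a private and a public name, because only the freshness of a created name matters in this LTS.

Let $A=\{\mathit{app},\mathit{get},\mathit{tick},\mathit{stop},\mathit{done}\}$, with the coding (3). The control names are those of $A$ and $s,q,e,d$, all public. Define

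$$
\begin{aligned}
&N_0\triangleq \mathit{stop}.\bar e\qquad N_{i+1}\triangleq \mathit{tick}.N_i\\
&\mathsf{sel}(Y).K\triangleq\bar q.d(Y).K\qquad\mathsf{Reg}(Z,V)\triangleq\ !q.(Z\mid e.\bar d\langle V\rangle)\\
&D(\Gamma)\triangleq\bar s\langle N_{|\Gamma|}\rangle\mid\textstyle\prod_i\mathsf{Reg}(N_i,\Gamma_i)\\
&\qquad\qquad\mid\ !\mathit{app}.\mathsf{sel}(Y).\mathsf{sel}(Z).\mathit{done}.(Y\mid\bar g\langle Z\rangle)\\
&\qquad\qquad\mid\ !\mathit{get}.s(Z).h(Y).\mathit{done}.\big(\mathsf{Reg}(\mathit{tick}.Z,Y)\mid\bar s\langle \mathit{tick}.Z\rangle\big).
\end{aligned}
$$

Let $H\rhd(\Gamma,P)$ hold if $H\equiv P\mid D(\Gamma)$ and no control name is free in $\Gamma$ or $P$.

**Lemma 4.1.** This is a realisation of $\mathrm{HO}^{\rm r}$.

*Proof.* We argue as for Lemma 3.1. The idle driver is inert, a code starts exactly one thread, and a selection delivers $\Gamma_i$ exactly when it consumes $\mathit{tick}^i\mathit{stop}$. The thread performs its line of the table, and the driver is idle again after $\mathit{done}$. All other steps are reductions of the process component. The driver lies in no locality, so it cannot be passivated. Transitions create only private names, so the condition on control names is preserved. ∎

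### 4.2. A library for building testers

It remains to show that bisimilarity in $\mathrm{HO}^{\rm r}$ accounts for all testers, given suitable initial registers. Operators that bind nothing are easy to apply to registers. Binders are the obstacle, since communicated processes are closed. We therefore replace the code under a binder by a *stub*, which fetches that code from the top level when it is needed. The protocol must tolerate a stub being copied or discarded at any moment.

Write $\lambda Y.B$ for $g(Y).B$, and $\lambda.B$ when $Y$ is unused. Write $\mathsf{ret}(V_1,\dots,V_m)$ for $\bar h\langle V_1\rangle.\cdots.\bar h\langle V_m\rangle$. The protocol uses

$$
\begin{aligned}
\mathsf{Pull}_r&\triangleq r(Z).Z&\mathsf{Serve}_r&\triangleq\lambda Z.(!\bar r\langle Z\rangle\mid\mathsf{ret}(0))\\
\mathsf{Ask}_{k,r}(V)&\triangleq\bar k\langle\mathsf{ret}(V,\mathsf{Serve}_r)\rangle.\mathsf{Pull}_r&\mathsf{Listen}_k&\triangleq\lambda.k(Y).Y\\
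\mathsf{Ask}_k(V)&\triangleq\nu r.\mathsf{Ask}_{k,r}(V)&\mathsf{Give}_k&\triangleq\lambda Z.\bar k\langle Z\rangle.\mathsf{ret}(0).
\end{aligned}
$$

A name $n$ is represented by its *handle* $\mathsf{Han}_n$, a list of five processes. These are the two *probes* $\lambda.n(X).\mathsf{ret}(0)$ and $\lambda.\bar n\langle0\rangle.\mathsf{ret}(0)$, together with

$$
\begin{aligned}
\mathsf{Out}_n&\triangleq\lambda Y.\mathsf{ret}(\lambda Z.\mathsf{ret}(\bar n\langle Y\rangle.Z))\\
\mathsf{Loc}_n&\triangleq\lambda Y.\mathsf{ret}(n[Y])\\
\mathsf{In}_n&\triangleq\lambda.\nu k.\mathsf{ret}(n(X).\mathsf{Ask}_k(X),\ \mathsf{Listen}_k).
\end{aligned}
$$

The *library* consists of $0$ and

$$
\begin{aligned}
\mathsf{Par}&\triangleq\lambda Y.\mathsf{ret}(\lambda Z.\mathsf{ret}(Y\mid Z))&\mathsf{Rep}&\triangleq\lambda Y.\mathsf{ret}(!Y)\\
\mathsf{Res}&\triangleq\lambda.\nu k.\mathsf{ret}(\mathsf{Pull}_k,\mathsf{Give}_k)&\mathsf{Name}&\triangleq\lambda.\nu n.\mathsf{ret}(\mathsf{Han}_n)\\
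\mathsf{Spawn}&\triangleq\lambda Y.(Y\mid\mathsf{ret}(0)).
\end{aligned}
$$

For a finite set $\mathcal N$ of public names, $\Gamma_{\mathcal N}$ is the library followed by the handles of the names in $\mathcal N$. A *call* of register $i$ on register $j$ is the word $\mathit{app}(i,j)\,\mathit{get}^m$, where $m$ is the number of results. An unused argument is taken to be $0$.

### 4.3. Reading back a state

A *table* $\theta$ is a finite map whose domain consists of private *service names*. The other names, except $g$ and $h$, are *ordinary*. Table entries are processes over ordinary names, of three kinds:

- for an *input name* $k$, the entry $\theta(k)$ has at most the variable $X$ free;
- for a *reply name* $r$, the entry $\theta(r)$ is closed;
- for a *creation name* $k$, the entry $\theta(k)$ is closed and of the form $\nu a.B$.

The *$\theta$-terms* are generated by the process grammar over ordinary names and by the three stubs below, in which $V$ is itself a $\theta$-term. The *read-back* $\lfloor M\rfloor$ commutes with the process operators, and on stubs it is given by

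$$
\begin{aligned}
\lfloor\mathsf{Ask}_k(V)\rfloor&=\theta(k)\{\lfloor V\rfloor/X\}&&(k\text{ an input name})\\
\lfloor\mathsf{Ask}_{k,r}(V)\rfloor&=\theta(r)&&(k\text{ an input name, }r\text{ a reply name})\\
\lfloor\mathsf{Pull}_r\rfloor&=\theta(r)&&(r\text{ a reply or creation name}).
\end{aligned}
$$

The second stub is allowed only when $V$ is closed and $\theta(r)=\theta(k)\{\lfloor V\rfloor/X\}$. A stub counts as a single constructor, whose only argument, if any, is $V$. By structural induction, read-back commutes with substitution for process variables and with instantiation of bound ordinary names.

Two bisimilar states will have different tables, but the same layout of registers. A *directory* records this layout by marking some positions as:

- *values*, among them the library's $0$;
- *handles*, some of which are *tagged* with distinct public names;
- *input services* and *creation services*, each with a template.

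A *template* is a process whose free names and variables are placeholders for handles and values, and in which the continuation of every input is a parallel composition. The template of an input service is a parallel composition and may have the extra free variable $X$. The template of a creation service has the form $\nu a.B$. We write $B^\Gamma$ for $B$ with each placeholder replaced by the name of its handle or by the read-back of its value.

**Definition 4.2.** A state $(\Gamma,P)$ *fits* a directory *with meaning* $S$ if there are a table $\theta$ and a closed $\theta$-term $M$ with $\lfloor M\rfloor\equiv S$ such that, up to $\equiv$:

- **(a)** $\Gamma$ begins with the library. Values are closed $\theta$-terms. Handles have the form $\mathsf{Han}_n$ with $n$ ordinary, and $n$ is the tag if there is one. Every public name free in the state or in $\theta$, other than $g,h$, is a tag.
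- **(b)** Input and creation services correspond bijectively to input and creation names. The service for $k$ holds $\mathsf{Listen}_k$ or $\mathsf{Give}_k$, respectively, and $\theta(k)=B^\Gamma$ for its template $B$.
- **(c)** $P$ is the parallel composition of $M$ and of *servers* $!\bar r\langle W\rangle$. In each server, $r$ is a reply name, $W$ is a closed $\theta$-term whose outermost operator is parallel composition, and $\lfloor W\rfloor=\theta(r)$.
- **(d)** If $r$ is a reply name and the stub $\mathsf{Pull}_r$ occurs in $M$, in a value or in a server, then $r$ has a server.

By (2), we may assume in every run that a created name has never been used before, even in the table.

In $M$, input names are used only for output, and reply and creation names only for input. The names $g,h$ occur only inside the messages of stubs. So, up to unfolding of replications, $M$ and the servers have just three kinds of reduction, which we call *background steps*.

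1. A communication, passivation or creation takes place on an ordinary name. The redex lies outside the stubs, so $\lfloor M\rfloor$ makes the corresponding reduction.
2. An active $\mathsf{Ask}_k(V)$ becomes $\mathsf{Ask}_{k,r}(V)$. We extend the table by $\theta(r)=\theta(k)\{\lfloor V\rfloor/X\}$, and the read-back is unchanged.
3. An active $\mathsf{Pull}_r$ receives $W$ from a server. By (c), the read-back is unchanged.

Each step preserves (a)–(c). Each preserves (d) separately for every $r$, since it only moves, copies or discards existing $\mathsf{Pull}$ stubs.

### 4.4. Simulating arbitrary testers

For a template $B$ with only placeholders free, we define a sequence of calls $\mathrm{build}(B)$ by induction on $B$.

- If $B$ is $0$ or a variable, it is already a value, and no call is made.
- If $B$ is $B_1\mid B_2$, $!B_1$, $\bar n\langle B_1\rangle.B_2$ or $n[B_1]$, build the arguments. Then call $\mathsf{Par}$, $\mathsf{Rep}$, $\mathsf{Out}_n$ or $\mathsf{Loc}_n$ on them, one argument at a time. Mark the final result as a value.
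- If $B$ is $n(X).B_1$, call $\mathsf{In}_n$. Mark the first result as a value, and the second as an input service with template $B_1$.
- If $B$ is $\nu a.B_1$, call $\mathsf{Res}$. Mark the first result as a value, and the second as a creation service with template $B$.

A *round* is one of the following four words.

- **Declare** an ordinary public name $b$ that is not a tag. Call $\mathsf{Name}$, and mark the result as a handle tagged $b$. In the resulting state, swap the name of this handle with $b$.
- **Spawn** a template $B$. Build it, and call $\mathsf{Spawn}$ on the result.
- **Answer** an input service with template $B$. Call its $\mathsf{Listen}_k$, and mark the first result as a value. Build $B$ with $X$ standing for that value. Call the second result of $\mathsf{Listen}_k$ on what was built.
- **Create** at a creation service with template $\nu a.B$. Call $\mathsf{Name}$, and mark the result as an untagged handle. Build $B$ with $a$ standing for that handle. Call the service's $\mathsf{Give}_k$ on what was built.

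Both the word and the new directory are determined by the old directory and the choice of round. The next lemma covers *every* run along a round. This is needed because we do not control the answers in a bisimulation game.

**Lemma 4.3.** Let $x$ fit a directory with meaning $S$, and let $x'$ result from a weak transition of $x$ along a round. Then $x'$ fits the new directory with some meaning $S'$. If the round spawns $B$, then $S\mid B^\Gamma\Longrightarrow S'$. For the other rounds, $S\Longrightarrow S'$.

*Proof.* Neither $M$ nor the servers can act on $g$ or $h$. So in a call the function receives its intended argument, and the resulting thread ends with the last $\mathit{get}$. The steps that do not involve this thread are background steps.

The threads of $\mathrm{build}(B)$ do not interact with $M$ or the servers. When $\mathsf{In}_n$ or $\mathsf{Res}$ creates $k$, we extend $\theta$ as (b) prescribes. By induction on $B$, the value built is a closed $\theta$-term $W$ with $\lfloor W\rfloor=B^\Gamma$, and $W$ is a parallel composition if $B$ is one. We now consider the four rounds.

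*Declare.* The created name occurs only in its handle, and $b$ occurs nowhere, by (a). The swap therefore only turns that handle into $\mathsf{Han}_b$.

*Spawn.* The last call replaces the current $M$ by $M\mid W$. The reductions that the meaning made earlier in the round can also be made next to $B^\Gamma$.

*Answer.* The input of $\mathsf{Listen}_k$ can only meet an active stub $\mathsf{Ask}_{k,r}(V)$. This stub becomes $\mathsf{Pull}_r$, with the same read-back, and the results of the call are $V$ and $\mathsf{Serve}_r$. Condition (d) may now fail, for this $r$ only. The value $W$ built next is a parallel composition, and
$$\lfloor W\rfloor=\theta(k)\{\lfloor V\rfloor/X\}=\theta(r).$$
The last call installs $!\bar r\langle W\rangle$, which satisfies (c) and restores (d). If the stub had been copied, $r$ may acquire several servers, but they all have the same read-back.

*Create.* Let $n$ be the name made by $\mathsf{Name}$. The output of $\mathsf{Give}_k$ can only meet an active $\mathsf{Pull}_k$, and it replaces exactly one such stub by $W$. In the read-back, an active $(\nu a.B)^\Gamma$ is replaced by its body with $n$ for $a$. Until that moment, neither $n$ nor the service names made while building $W$ have entered $M$ or the servers. So $n$ is fresh for $\lfloor M\rfloor$, and the meaning makes a creation step. ∎

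Conversely, rounds suffice to reproduce every step of the meaning.

**Lemma 4.4.** Let $x$ fit a directory with meaning $S$.

1. If $S\longrightarrow S'$, there is a sequence $w$ of answer and create rounds such that $x\overset{w}{\Longrightarrow}x'$, and a permutation of private names makes $x'$ fit the new directory with meaning $S'$.
2. If $S$ has a barb on $a$, then $x$ can perform a sequence of answer rounds followed by a call of the corresponding probe in $\mathsf{Han}_a$.

*Proof.* We may take $S=\lfloor M\rfloor$. Call an active position of $S$ *exposed* if the path to it in $M$ meets no stub, except possibly a creation stub at the position itself.

Any active position can be exposed without changing the read-back. Consider the first stub on the path to it. If this is a creation stub, it is at the end of the path, since its read-back begins with $\nu$. Otherwise, perform the remaining part of the sequence

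$$\mathsf{Ask}_k(V)\ \leadsto\ \mathsf{Ask}_{k,r}(V)\ \leadsto\ \mathsf{Pull}_r\ \leadsto\ W.$$

The first move is a background step of kind 2. The second is an answer round, available by (b). The third is a background step of kind 3, available by (d). Nothing else in $M$ changes. By (c), $W$ is a parallel composition, so the stub-free initial part of the path has grown. The procedure therefore terminates, and positions exposed earlier remain exposed.

Now follow the derivation of $S\longrightarrow S'$. For each replication that it unfolds, expose that replication and unfold it in $M$ using $\equiv$. This has the same effect on the read-back. Then expose the one or two subterms of the redex. Fire the redex by a background step of kind 1, or by a create round if it is a creation stub. The meaning is now $S'$, up to the choice of a created name.

For a barb, unfold and expose in the same way the subterm that causes it. By (a), its name has a tagged handle, whose probe can then communicate with that subterm. ∎

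**Lemma 4.5.** Let $P,Q$ be closed, with free names in a finite set $\mathcal N$ of public names other than $g,h$. If $(\Gamma_{\mathcal N},P)\approx(\Gamma_{\mathcal N},Q)$, then $P\simeq_{\rm rc}Q$.

*Proof.* It is enough to work in the calculus without the names $g,h$. Indeed, a bijection between the two sets of public names that fixes $\mathcal N$ is an isomorphism of the two calculi fixing $P$ and $Q$.

Let $S_1\,\mathcal R\,S_2$ hold if there are states $x\approx y$ that fit the same directory with meanings $S_1$ and $S_2$. Empty tables show that $P\,\mathcal R\,Q$. We verify the hypotheses of Lemma 2.2, using (2) for permutations of names.

*Reductions.* If $S_1\longrightarrow S_1'$, take $x\overset{w}{\Longrightarrow}x'$ from Lemma 4.4. Then $y\overset{w}{\Longrightarrow}y'$ with $x'\approx y'$. Apply Lemma 4.3 to each round of $w$, or the analysis of background steps if $w$ is empty. The state $y'$ fits the same directory as $x'$, with a meaning $S_2'$ such that $S_2\Longrightarrow S_2'$. So $S_1'\,\mathcal R\,S_2'$.

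*Barbs.* If $S_1{\downarrow_\beta}$, then $x$ performs the word of Lemma 4.4(2), and hence so does $y$. To complete the call, the probe of $y$ must communicate with its current $\theta$-term, on the same public name. The meaning at that moment is a reduct of $S_2$ and has the barb $\beta$.

*Testers.* Given a tester $T$, replace each input continuation $B$ in it by $B\mid0$. This preserves $T$ up to $\equiv$. Declare its free names that are not yet tags, and then spawn it as a template. The state $x$ can perform these rounds without background steps, reaching the meaning $S_1\mid T$. The state $y$ answers round by round. By Lemma 4.3, it reaches a meaning $S_2'$ with $S_2\mid T\Longrightarrow S_2'$. ∎

**Theorem 4.6.** Let $P,Q$ be closed processes whose free names lie in a finite set $\mathcal N$ of public names. Let $U_{\mathcal N}=D(\Gamma_{\mathcal N})\mid O_A$, with all auxiliary names chosen outside $\mathcal N$. The following are equivalent:

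1. $P\simeq_{\rm rc}Q$;
2. $P\simeq Q$;
3. $P\mid U_{\mathcal N}\mathrel{\dot\approx_{uv}}Q\mid U_{\mathcal N}$;
4. $(\Gamma_{\mathcal N},P)\approx(\Gamma_{\mathcal N},Q)$ in $\mathrm{HO}^{\rm r}$.

*Proof.* The implications from 1 to 2 and from 2 to 3 hold by definition. Lemma 4.1 and Theorem 2.7 lead from 3 to 4, and Lemma 4.5 from 4 to 1. ∎

**Remark 4.7.** Removing $\mathsf{Loc}_n$ from the handles gives the same theorem for the calculus without localities. There $\nu$ may equally be read as the usual restriction. To see this, map $P$ to $\nu\tilde n.P$, where $\tilde n$ lists its private names. A creation step becomes an instance of the usual structural congruence. Conversely, each reduction or barb of $\nu\tilde n.P$ is available in $P$ after some creation steps. The map is thus a barbed bisimulation between the two semantics, and it commutes with adding testers. So the equivalence of 1–3 holds for the standard process-passing higher-order π-calculus.

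## 5. An example

The equality of $\simeq$ and $\simeq_{\rm rc}$ can fail in a calculus that contains $O_A$. Extend CCS with a *joint input* $a^{[k]}.P$ for each $k\ge1$, which consumes outputs on $a$ from $k$ parallel components in a single reduction. Each process uses finitely many recursive definitions. Consider

$$S=\bar a.S,\qquad G=\tau.(S\mid G)+\tau.0,\qquad G'=\tau.G+\tau.\,!\bar a .$$

**Proposition 5.1.** $G\simeq G'$, but $G\not\simeq_{\rm rc}G'$.

*Proof.* For a given tester, some $k\ge1$ bounds the arities of all inputs in it and in its derivatives. For processes $T$ respecting this bound, the pairs $(S^k\mid T,\ !\bar a\mid T)$ and their converses form a barbed bisimulation. Indeed, a reduction uses at most $k$ outputs, and $S^k$ and $!\bar a$ are unchanged after supplying them.

The pairs $(G\mid T,\ G'\mid T)$ and their converses, together with $\dot\approx$, then form a barbed bisimulation. A move of $T$ is copied. A move of $G$ is copied after the step $G'\longrightarrow G$, and that step itself is answered by doing nothing. The step $G'\longrightarrow\,!\bar a$ is answered by $G\Longrightarrow S^k$. Hence $G\simeq G'$.

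Suppose $G\simeq_{\rm rc}G'$. Then $!\bar a$ is related to a reduct of $G$, which is $S^j$ or $S^j\mid G$ for some $j$. The latter reduces to the former, and $!\bar a$ has no reduction, so in both cases $!\bar a\simeq_{\rm rc}S^j$. But the tester $a^{[j+1]}.\bar u$ separates these two processes. ∎

Here no finite tester can perform all the interactions that testers can perform collectively. The drivers of Sections 3 and 4 show that this obstacle does not arise for name passing, process passing, or passivation with name creation.

## 6. Conclusions

We have shown that the characterisation theorems for CCS and the synchronous π-calculus need neither image-finiteness nor infinite contexts. We have also shown that closing under testers once gives the same equivalence as closing after every reduction, both in these calculi and in the match-free and higher-order ones. Unbounded branching is dealt with once, on first-order LTSs, by Theorem 2.4. Each language then contributes a driver and a full abstraction proof.

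We have not treated Mobile Ambients, or passivation combined with scope extrusion rather than name creation [LSS11]. The construction of Section 4 does not apply to them as it stands. Code inside an ambient cannot always contact the top level, and under scope extrusion, copying a locality also copies the names restricted inside it. Whether these calculi admit a single universal tester remains open.
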